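\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{UNITARITY AND THE POMERON IN EXCLUSIVE $J/\psi$ PRODUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dipole Pomeron ansatz for $J/\psi$ photoproduction and electroproduction is replaced by an amplitude derived from unitarity. A universal double pole cannot persist at $t\neq0$. If cross sections rise and the Pomeron consists of poles, with no zero at $j=1$, $t=0$, it is a pair of simple poles that meet at this point, and both are necessarily universal. We construct such amplitudes, which obey two-pion unitarity exactly, obey $s$-channel unitarity up to power corrections, and contain the earlier fits as a limit.
\end{abstract}

\section{Introduction}

The reaction $\gamma^*p\to J/\psi\,p$ is almost free of secondary Reggeons and so gives direct access to the vacuum exchange. It can be treated in perturbative QCD~\cite{RY}, but its relation to soft hadronic scattering is more naturally discussed in Regge theory. Fiore, Jenkovszky, Paccanoni and Prokudin~\cite{FJPP} described the HERA data by a double pole moving on the trajectory
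\begin{equation}
\alpha_P(t)=1+\gamma(\sqrt{t_0}-\sqrt{t_0-t}),\qquad t_0=4m_\pi^2,\quad \gamma=m_\pi/1\,{\rm GeV}^2 . \label{old}
\end{equation}
They conjectured that this exchange is universal and supported the conjecture by a fit to $\bar pp$ scattering. Moving double poles have remained in use, both for hadrons and for photoproduction~\cite{MAR,DIP}.

Part of what unitarity implies for such models is known. Residues of simple poles factorize~\cite{GP}, and the two-pion threshold makes their trajectories singular~\cite{BZ,AG}. Cudell, Martynov and Soyez~\cite{CMS} extended factorization to multiple poles and to photons. They expressly left undecided whether the Pomeron is a multiple pole or a set of simple poles colliding at $t=0$, and they did not exclude its cancellation in a particular process. Martynov~\cite{MAR} bounded the strength of the singularity from $\sigma_{el}\le\sigma_{tot}$, within the family $[(j-1)^m-kt]^{-n}$. Poles colliding at $t=0$ are an old proposal~\cite{BZA}, and such a pair appears as a subleading term in Ref.~\cite{MAR}.

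Here we decide between these possibilities. Within pole dominance, the order of the pole, its universality and the way in which $Q^2$ enters are all derived. Section~2 gives the assumptions and the results, and Section~3 applies them to $J/\psi$ production. The proofs are in Sections~4 and~5.

\section{The model}

Let $a,b$ label the two vertices of a reaction: $\pi$, $p$, or $V$ for the transition $\gamma^*\to J/\psi$ at given $Q^2$ and helicities. We normalize the amplitudes by $\sigma_{tot}=\im T(s,0)$ and $d\sigma/dt=|T|^2/16\pi$, and put
\[
\omega=j-1,\qquad Y=\ln(s/s_0),\qquad y=Y-i\pi/2,\qquad s_0=1\ {\rm GeV}^2 .
\]
The reduced $t$-channel partial waves $\varphi_{ab}=\varphi_{ba}$ with vacuum quantum numbers are normalized so that their poles contribute, at leading power of $s$,
\begin{equation}
T_{ab}(s,t)=i\oint\frac{d\omega}{2\pi i}\,\frac{e^{\omega y}}{\cos(\pi\omega/2)}\,\varphi_{ab}(\omega,t). \label{SW}
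\end{equation}
For elastic hadron scattering, $s$-channel unitarity reads
\begin{equation}
\im h\ge|h|^2,\qquad h(s,b)=\frac14\int\frac{d^2q}{(2\pi)^2}\,e^{i{\bf q}\cdot{\bf b}}\,T(s,-q^2). \label{su}
\end{equation}
In the $t$ channel, the values on the two sides of the cut $t_0<t<4t_0$ obey~\cite{GP,COL}
\begin{equation}
\varphi^+_{ab}-\varphi^-_{ab}=2i\rho\,\varphi^+_{a\pi}\varphi^-_{\pi b},\qquad
\rho=c(\omega)\frac{(t-t_0)^{\omega+3/2}}{\sqrt t}. \label{tu}
\end{equation}
The kinematic factor $c(\omega)$ is meromorphic. For $\re\omega>-2$ it has neither zeros nor poles and is positive on the real axis.

Put $x=t_0-t$. The function
\begin{equation}
\Sigma(\omega,t)=\frac{c(\omega)\,x^{\omega+3/2}}{\sqrt t\,\cos\pi\omega}
\end{equation}
has discontinuity $2i\rho$. By Eq.~(\ref{tu}), the combinations $M=1/\varphi_{\pi\pi}+\Sigma$, $N_a=\varphi_{a\pi}/\varphi_{\pi\pi}$ and $E_{ab}=\varphi_{ab}-N_aN_b\varphi_{\pi\pi}$ have no two-pion cut, and
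\begin{equation}
\varphi_{ab}=E_{ab}+\frac{N_aN_b}{M-\Sigma}. \label{K}
\end{equation}

By a \emph{trajectory} we mean a function $\omega=w(t)$, analytic on an interval that ends at $t_0$ and with a finite limit $\omega_0$ there. It is either non constant or identically zero. We call it \emph{algebraic} if some function holomorphic near $(\omega_0,t_0)$, and not identically zero, vanishes on it. By the theorems of Weierstrass and Puiseux, this means that $w$ is a convergent series in $x^{1/l}$ for an integer $l$. Linear trajectories and Eq.~(\ref{old}) are algebraic.

Our first assumption is the usual effective range expansion at complex angular momentum~\cite{BZ}.

\medskip\noindent
{\bf (A)} At the end point $(\omega_0,t_0)$ of each trajectory considered, $M$, $N_a$ and $E_{ab}$ are meromorphic in both variables. No $N_a$ vanishes identically, that is, each transition can take place on a pion target.
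\medskip

The second is pole dominance with unit intercept. It fixes neither the number of poles nor their trajectories.

\medskip\noindent
{\bf (B)} For small $|t|$, up to terms uniformly suppressed by a power of $s$, $T_{ab}$ is given by Eq.~(\ref{SW}) with a small contour around $\omega=0$. There $\varphi_{ab}=U_{ab}/D_{ab}$, up to terms regular in $\omega$. The denominator is a monic polynomial in $\omega$ with coefficients analytic in $t$, and $D_{ab}(\omega,0)=\omega^{n_{ab}}$. The numerator is holomorphic and $U_{ab}(0,0)\ne0$. Both are real for hadrons. Each root of $D_{ab}$ can be continued in $t$ to a trajectory at threshold, with all partial waves meromorphic around it on the way.
\medskip

The first result needs only (A).

\medskip\noindent
{\bf Theorem 1.} {\it Let $\varphi_{\pi p}$ have a pole of order $m\ge1$ along a trajectory.

(a) If the trajectory is algebraic, $\varphi_{pp}$ has a pole of order at least $2m$ along it.

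(b) Otherwise $m=1$, and every $\varphi_{ab}$ has a simple pole along it. The residues factorize and none of them vanishes identically.}
\medskip

A universal Pomeron has the same order in $\pi p$ and $pp$ scattering, so it falls under (b). Hence no trajectory can carry a universal double or triple pole, and Eq.~(\ref{old}) cannot be exact even for a simple one. The usual multi-Pomeron cuts do not interfere with this conclusion. For a convex rising $w$ with $w(0)=0$, their branch points satisfy $n\,w(t_0/n^2)\le\omega_0/n$ and stay away from $\omega_0$.

The second result says what takes the place of the moving dipole.

\medskip\noindent
{\bf Theorem 2.} {\it Assume (A), and (B) for $pp$ and $\pi p$. Let $\sigma^{\pi p}_{tot}$ be unbounded and let $0\le\im h_{pp}\le1$ at large $s$. Then $n_{pp}=n_{\pi p}=2$, and the Pomeron consists of two simple poles
\begin{equation}
\omega_\pm=u(t)\pm\sqrt{\Delta(t)},\qquad u=\alpha't+\dots,\quad \Delta=R^2t+\nu^2t^2+\dots, \label{traj}
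\end{equation}
where $u$ and $\Delta$ are real analytic at $t=0$ and $\Delta\not\equiv0$. In every amplitude that obeys (B) and does not outgrow $T_{pp}$ at $t=0$, the Pomeron term at small $|t|$ is
\begin{equation}
T_{ab}=i f_{ab}(t)\,e^{u\lambda}\,\frac{\sinh(\lambda\sqrt\Delta)}{\sqrt\Delta},\qquad
\lambda=\ln\Big(-i\frac{s}{s_0}\Big)+g_{ab}(t), \label{main}
\end{equation}
with the same $u$ and $\Delta$. The functions $f_{ab}$ and $g_{ab}$ are analytic at $t=0$, and among these amplitudes
\begin{equation}
f_{ab}f_{pp}=f_{ap}f_{bp},\qquad g_{ab}+g_{pp}=g_{ap}+g_{bp}. \label{fact}
\end{equation}
There are two classes. In class I, $R^2>0$ and $\alpha'\ge0$. In class II, $R=0$, the slopes $\alpha'_\pm=\alpha'\pm\nu$ are real and positive, and
\begin{equation}
h_0\equiv\frac{\sigma_1}{16\pi}\,\frac{\ln(\alpha'_+/\alpha'_-)}{\alpha'_+-\alpha'_-}\le1, \label{h0}
\end{equation}
where $\sigma^{pp}_{tot}\simeq\sigma_1\ln s$ and a limit is understood for equal slopes.}
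\medskip

The third result shows that, apart from boundary cases, these conditions are also sufficient, up to power corrections.

\medskip\noindent
{\bf Theorem 3.} {\it Prescribe class I parameters with $\alpha'>0$, or class II parameters with $\alpha'_+>\alpha'_->0$. Prescribe also positive factorized hadronic couplings $f_{ab}(0)$. In class II require $h_0<1$ for each $\sigma_1=f_{ab}(0)$. Then there are partial waves with these parameters that obey (A), (B) and Eq.~(\ref{tu}) exactly. Their elastic hadronic amplitudes satisfy
\begin{equation}
\im h-|h|^2\ge-Cs^{-\delta},\qquad\delta>0, \label{su2}
\end{equation}
for all impact parameters and all large $s$.

Moreover, the $\bar pp$ and $J/\psi$ amplitudes fitted in Ref.~\cite{FJPP} are limits of such solutions, uniformly for $-1\ {\rm GeV}^2\le t\le0$ and bounded $Y$.}

\section{$J/\psi$ photoproduction and electroproduction}

Take $a=V$, $b=p$ and $s=W^2$, with $f$ and $g$ real as in Ref.~\cite{FJPP}. Put
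\[
\xi=\ln(W^2/s_0)+g(t,Q^2),\qquad \mu^2=-\Delta(t).
\]
For each helicity amplitude to which it applies, Eq.~(\ref{main}) gives
\begin{equation}
\frac{d\sigma}{dt}=\frac{f^2(t,Q^2)}{16\pi}\,e^{2u(t)\xi}\;
\frac{\sin^2(\mu\xi)+\sinh^2(\pi\mu/2)}{\mu^2}. \label{ds}
\end{equation}
The virtuality therefore acts only through the normalization and through a rescaling of $s_0$. The latter was offered in Ref.~\cite{FJPP} as an interpretation of the fitted $g(Q^2)$. For $\mu\to0$ the last factor becomes $\xi^2+\pi^2/4$, the expression used there, so the forward cross sections have exactly the same form. At $t=0$, Eq.~(\ref{fact}) reduces to the double pole relations of Ref.~\cite{CMS}.

The difference appears in the diffraction cone. The last factor of Eq.~(\ref{ds}) expands as $\xi^2+\pi^2/4+R^2t\,(\xi^4-\pi^4/16)/3+\dots$, so the forward slope is
\begin{equation}
B=B_0+2\alpha'\xi+\frac{R^2}{3}\,\xi^2+\frac{2g'\xi}{\xi^2+\pi^2/4}. \label{B}
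\end{equation}
Here $B_0=2f'/f-\pi^2R^2/12$, the functions are taken at $t=0$, and $f'$, $g'$ are $t$ derivatives. The same formula holds for hadrons, with the same $\alpha'$ and $R$. A $\ln^2s$ term in the $pp$ slope has been advocated on empirical grounds~\cite{SR}.

Experiments quote an effective trajectory, $\alpha_{\rm eff}(t)-1=\frac12\partial_Y\ln(d\sigma/dt)$. Eqs.~(\ref{ds}) and (\ref{B}) give $\alpha_{\rm eff}(0)-1=\xi/(\xi^2+\pi^2/4)$ and $\alpha'_{\rm eff}=\alpha'+R^2\xi/3+O(\xi^{-2})$. Eliminating $\xi$,
\begin{equation}
(\alpha'_{\rm eff}-\alpha')\,(\alpha_{\rm eff}(0)-1)=\frac{R^2}{3}+O(\xi^{-2}) \label{rel}
\end{equation}
for all processes and all $Q^2$. In class I, a cross section that rises faster thus has a cone that shrinks more slowly, although the Pomeron is the same. A moving dipole with constant $g$ gives the same forward shrinkage in every process.

A rough estimate, which is not a fit, shows the size of $R$ that would matter. The values $g=-4.58$ and $g=2.86$ of Ref.~\cite{FJPP} give $\xi=4.4$ for $J/\psi$ at $W=90$ GeV and $\xi=17.9$ for $\bar pp$ at 1.8 TeV. ZEUS finds $\alpha'_{\rm eff}\simeq0.115$ GeV$^{-2}$~\cite{ZEUS}, against the hadronic $0.25$ GeV$^{-2}$. This difference corresponds to $R^2\simeq0.03$ GeV$^{-2}$. The measured slopes are averages over $t$, however, and a curvature of $u(t)$ can imitate the effect.

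The two classes also differ in the cross section integrated over the cone. In class II the cone has width $|t|\sim1/\xi$, and $\sigma\propto\ln s$. In class I with $\alpha'>0$, put $t=-q^2$. The regions $q<1/\xi$ and $q>\xi^{-1/2}$ give bounded contributions. Between them $d\sigma/dq=f^2\sin^2(Rq\xi)/(8\pi R^2q)+O(q\xi)$, and therefore
\begin{equation}
\sigma(\gamma^*p\to J/\psi\,p)=\frac{f^2(0,Q^2)}{32\pi R^2}\,\ln\ln\frac{s}{s_0}+O(1).
\end{equation}

\section{Pomeron universality}

We first prove Theorem 1. The order of a pole is its order in $\omega-w(t)$ at generic $t$.

Suppose that $w$ is a convergent series in $\zeta=x^{1/l}$, with $l=1$ if $w\equiv0$. By (A) and Eq.~(\ref{K}), the Laurent coefficients of $\varphi_{ab}$ in $\omega-w$ are meromorphic on the Riemann surface of $\ln\zeta$, for small $|\zeta|$. A coefficient that vanishes identically on one sheet does so on all of them. One turn around $\zeta=0$ therefore preserves the order of each pole. It leaves $w$, $M$, $N_a$ and $E_{ab}$ unchanged, and replaces $\Sigma$ by $\tilde\Sigma=e^{2\pi il(\omega+3/2)}\Sigma$. Denoting the continued waves by a tilde, Eq.~(\ref{K}) gives
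\begin{equation}
\tilde\varphi_{pp}-\varphi_{pp}=(\tilde\Sigma-\Sigma)\,\tilde\varphi_{\pi p}\,\varphi_{\pi p}.
\end{equation}
The factor $\tilde\Sigma-\Sigma$ is finite and nonzero at generic points of the trajectory. This is clear if $w$ is not constant, and for $w\equiv0$ the factor equals $-2\Sigma$. The right-hand side thus has a pole of order $2m$, which proves (a). This step extends Gribov's argument against fixed poles~\cite{GR}. A similar doubling was noted for photon amplitudes in Ref.~\cite{CMS}.

Now let $w$ be non algebraic. A function meromorphic at $(\omega_0,t_0)$ is a ratio of holomorphic ones. Unless it is identically zero, it is therefore finite and nonzero at generic points of the trajectory. So $E_{ab}$ and $M$ are finite there, and each $N_a$ is finite and nonzero. The pole of $\varphi_{\pi p}$ must then be a zero of $M-\Sigma$, and it appears with the same order in every $\varphi_{ab}$.

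Suppose that this zero is multiple, so that on the trajectory
\[
M-\Sigma=0,\qquad\partial_\omega(M-\Sigma)=0 .
\]
Differentiating the first equation along the trajectory and using the second, we find $\partial_x(M-\Sigma)=0$ as well. Since $x\,\partial_x\Sigma=(\omega+\frac32+\frac{x}{2t})\Sigma$, the function
\begin{equation}
G=x\,\partial_xM-\Big(\omega+\frac32+\frac{x}{2t}\Big)M
\end{equation}
vanishes on the trajectory. But $G$ is meromorphic at $(\omega_0,t_0)$, so $G\equiv0$. Then $M/\Sigma$ does not depend on $x$. As $M$ is single valued around $x=0$ and $\Sigma$ is not, $M\equiv0$. This contradicts $M=\Sigma\neq0$ on the trajectory. Hence the pole is simple, and its residue is $N_aN_b/\partial_\omega(M-\Sigma)$. This proves Theorem 1.

We turn to Theorem 2, and first show that $n\equiv n_{pp}\le2$. Put $F(Y,t)=\im T_{pp}$ and $U_0=U_{pp}(0,0)$. By (B),
\begin{equation}
F=\oint\frac{d\omega}{2\pi i}\,e^{\omega Y}\,\frac{U_{pp}}{D_{pp}}+O(e^{-\delta Y}). \label{F}
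\end{equation}
Since $\im h\ge0$, we have $U_0>0$ and $|F(Y,t)|\le F(Y,0)=O(Y^{n-1})$ for $t<0$. The Laplace transform of $F$ is then regular for $\re\omega>0$. So no root of $D_{pp}$ has a positive real part at small $t<0$.

A root that is not identically zero behaves as $Ct^{r}$, with $r>0$ rational. Let $l$ be the denominator of $r$. Continuation around $t=0$ gives roots in which $C$ is multiplied by any $l$-th root of unity. If $r<1/2$, then $l\ge3$ and one of these has a positive real part at $t<0$. Hence $r\ge1/2$, and for the same reason $C$ is real when $r=1/2$. Setting $\omega=\hat\omega/Y$ in Eq.~(\ref{F}), we obtain
\begin{equation}
\Phi_Y(\hat q)\equiv Y^{1-n}F(Y,-\hat q^2/Y^2)\;\to\;\Phi(\hat q)=
\oint\frac{d\hat\omega}{2\pi i}\,\frac{U_0\,e^{\hat\omega}}{\hat\omega^{\,n-2k}\prod_{i=1}^k(\hat\omega^2+R_i^2\hat q^2)},
\end{equation}
with $k\ge0$, $R_i>0$, and a contour enclosing all the poles.

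The functions $\Phi_Y$ are uniformly bounded. They are the Fourier transforms, in $\hat b=b/Y$, of $4Y^{3-n}\im h$. Averaging $0\le\im h\le1$ with a normalized Gaussian gives
\begin{equation}
0\le\int\frac{d^2\hat q}{(2\pi)^2}\,e^{-\epsilon\hat q^2}\,\Phi_Y(\hat q)\le4Y^{3-n} \label{test}
\end{equation}
for every $\epsilon>0$, and we may let $Y\to\infty$ under the integral. For $n\ge4$ the limit would have to vanish. It is positive for large $\epsilon$, because $\Phi(0)>0$. For $n=3$ we have
\[
\Phi=\frac{U_0}{2}\qquad\mbox{or}\qquad\Phi=U_0\,\frac{1-\cos R_1\hat q}{R_1^2\hat q^2}.
\]
In both cases the limit diverges as $\epsilon\to0$, whereas it cannot exceed 4. Thus $n_{pp}\le2$.

Next we count the poles. Since $\sigma_{tot}^{\pi p}$ is unbounded, $n_{\pi p}\ge2$. The order of a pole does not change when it is continued from small $t$ to threshold. By Theorem 1, a root of $D_{\pi p}$ of multiplicity $m$ is therefore a root of $D_{pp}$, of multiplicity at least $2m$ in case (a) and $m=1$ in case (b). With $n_{pp}\le2\le n_{\pi p}$, this is possible only if there are two distinct roots, both of type (b). So $D_{pp}=D_{\pi p}=D\equiv(\omega-u)^2-\Delta$ with $\Delta\not\equiv0$. By Theorem 1, both roots are poles of every $\varphi_{ab}$. Hence $D_{ab}=D$ whenever (B) holds with $n_{ab}\le2$.

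Since $U_{ab}(0,0)\ne0$, Weierstrass division by $D$ gives
\[
\ln\frac{U_{ab}}{\cos(\pi\omega/2)}=\ln f_{ab}(t)+\omega\,g_{ab}(t)+D\times(\mbox{holomorphic}),
\]
with $f_{ab}$ and $g_{ab}$ analytic at $t=0$. The two residues in Eq.~(\ref{SW}) add up to $if_{ab}(e^{\omega_+\lambda}-e^{\omega_-\lambda})/(\omega_+-\omega_-)$, which is Eq.~(\ref{main}). Factorization at the two poles reads
\[
f_{ab}f_{pp}\,e^{(g_{ab}+g_{pp})\omega_\pm}=f_{ap}f_{bp}\,e^{(g_{ap}+g_{bp})\omega_\pm}.
\]
As $\omega_+-\omega_-$ is small and nonzero, the ratio of these two equations gives the relation for $g$ in Eq.~(\ref{fact}). The relation for $f$ follows.

It remains to identify the classes. The condition $\re\omega_\pm\le0$ at small $t<0$ gives $R^2\ge0$ and $\alpha'\ge0$. If $R=0$, Eq.~(\ref{F}) with $U_0=\sigma_1$ gives
\begin{equation}
Y^{-1}F(Y,-\hat q^2/Y)\;\to\;\sigma_1e^{-\alpha'\hat q^2}\,\frac{\sinh\nu\hat q^2}{\nu\hat q^2}. \label{II}
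\end{equation}
The left-hand side is the Fourier transform of $4\im h$ in $b/\sqrt Y$. By L\'evy's continuity theorem the limit is the transform of a positive measure. Being entire, it must be positive at imaginary $\hat q$, and this excludes $\nu^2<0$. The Gaussian average used in Eq.~(\ref{test}) shows that the integral of the limit with $d^2\hat q/(2\pi)^2$ is at most 4. This integral is finite only if $\alpha'_\pm>0$, and then it equals $4h_0$. Theorem 2 is proved.

The same argument restricts the $\ln^2s$ growth favoured by global forward fits~\cite{COMP}. If it comes from poles alone, at least four of them must meet at $t=0$, together with a zero, since three would require $U_{pp}(0,0)\neq0$. With four, the obstruction (\ref{test}) disappears. For example, $\omega/[(\omega^2-R_1^2t)(\omega^2-R_2^2t)]$ with $R_1>R_2$ gives
\[
\im h\propto{\rm arccosh}(R_1Y/b)-{\rm arccosh}(R_2Y/b),
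\]
where each term is zero for arguments below 1. This is non negative and bounded, so the condition on $U$ in (B) is essential for the bound $n\le2$.

\section{Unitary amplitudes}

We now prove Theorem 3. The variable
\[
z=\frac{2\sqrt{t_0}-\sqrt{4t_0-t}}{2\sqrt{t_0}+\sqrt{4t_0-t}}
\]
is regular at $t_0$ and vanishes at $t=0$. It maps $-\infty\le t\le t_0$ onto an interval $I=[-1,z_0]$ with $z_0<1$.

In class I take $\bar u=zp_1(z)$ and $\bar\Delta=zp_2(z)$, with polynomials $p_1,p_2>0$ on $I$. In class II take $\bar u\pm\bar\Delta^{1/2}=zp_\pm(z)$, with $p_+>p_->0$ on $I$. The prescribed parameters fix these polynomials only at $z=0$. By polynomial approximation we can therefore arrange $|\bar u|\le1/4$ and $|\bar\Delta|\le1/64$ on $I$. For the vertices $v_a(\omega,t)$ take real polynomials in $\omega$ and $z$, divisible by $(1+z)^2$, with $v_av_b=f_{ab}(0)\neq0$ at the origin. Define
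\begin{equation}
\varphi_{ab}=\frac{v_av_b}{(\omega-\bar u)^2-\bar\Delta-\Lambda+\Pi},\qquad
\Lambda=\frac1\pi\int_{t_0}^{4t_0}\frac{\rho\,v_\pi^2(\omega,t')}{t'-t}\,dt', \label{sol}
\end{equation}
where $\Pi$ is a polynomial in $z$ with coefficients real analytic in $|\omega|<1$. The pion loop $\Lambda$ has discontinuity $2i\rho v_\pi^2$, so Eq.~(\ref{tu}) holds exactly. The function $(\Lambda-v_\pi^2\Sigma)\cos\pi\omega$ is bounded and single valued near $t_0$, hence regular there. This gives (A).

For any $\eta>0$ we can choose $\Pi$ so that
\begin{equation}
|\Lambda-\Pi|\le\eta|z|^3\qquad\mbox{for }|\omega|\le1,\ z\in I. \label{eta}
\end{equation}
To do so, subtract from $\Lambda$ its Taylor polynomial of degree two in $z$, divide by $z^3$, and approximate the resulting continuous function by a Bernstein polynomial in $z$.

Let $\eta$ be small. By Rouch\'e's theorem the denominator in Eq.~(\ref{sol}) has exactly two zeros in $|\omega|<1/2$. The points $\bar u\pm\bar\Delta^{1/2}$ are separated by at least ${\rm const}\,|z|$, and by the same theorem there is one zero within $\sqrt\eta\,|z|^{3/2}$ of each. So the zeros remain distinct for $0<t\le t_0$, and for $t<0$ they satisfy $\re\omega_\pm\le-{\rm const}\,|z|$. By Eq.~(\ref{eta}), $u-\bar u$ and $\Delta-\bar\Delta$ are $O(t^3)$, so the prescribed parameters are unchanged.

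Define $T_{ab}$ by Eq.~(\ref{SW}) on the circle $|\omega|=1/2$. Then (B) holds. For $q\ge q_0>0$ the contour can be moved into $\re\omega\le-\delta$, which gives $|T_{ab}|\le Cq^{-4}e^{-\delta Y}$. Here and below, $C$ and $\delta$ are positive constants that may change from line to line. Only $q<q_0$ therefore matters in Eq.~(\ref{su2}). For this region we use a form of the saddle point method.

\medskip\noindent
{\bf Lemma.} {\it Let $r$ and $\psi$ be real analytic near the origin of $\mathbb R^d$, with $r(0)>0$, $\psi(0)=0$ and a positive definite Hessian of $\psi$. For small $q_0$ put
\[
P(X)=\int_{|q|<q_0}\frac{d^dq}{(2\pi)^d}\;r(iq)\,e^{Y\psi(iq)-iq\cdot X}.
\]
Then $P(X)\ge-Ce^{-\delta Y}$ for all $X$ and large $Y$. For each $\epsilon>0$ one also has $|P(X)|\le Ce^{-\delta Y}$ when $|X/Y-\nabla\psi(0)|\ge\epsilon$.}
\medskip

To see this, note that $P$ is real and that a shift of $X$ makes $\nabla\psi(0)=0$. For small real $k$ and $q$, Taylor's formula gives $\re\psi(k+iq)\le\psi(k)-c_1q^2$ with $c_1>0$. Move the contour from $iq$ to $k+iq$, with $|k|\ll q_0$ and $k\cdot X\ge0$. The connecting piece at $|q|=q_0$ contributes $O(e^{-\delta Y})$.

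If $|X|\ge\epsilon Y$, take $k$ along $X$, with a fixed length so small that $\psi(k)<\epsilon|k|$. The shifted integral is then $O(e^{-\delta Y})$ too. If $|X|<\epsilon Y$ with $\epsilon$ small, choose $k$ by $\nabla\psi(k)=X/Y$, so that $k\cdot X\geq0$ by convexity. After rescaling $q$ by $Y^{-1/2}$, the shifted integral is $Y^{-d/2}e^{Y\psi(k)-k\cdot X}$ times a real factor. Uniformly in $k$, this factor tends to $r(k)$ times a Gaussian integral, so it is positive for large $Y$. This proves the Lemma.

Let $K(\omega,t)$ be real analytic with $K(0,0)>0$, and put
\[
F_K=\oint\frac{d\omega}{2\pi i}\,e^{\omega Y}\frac KD,\qquad
H_K(b)=\int_{q<q_0}\frac{d^2q}{(2\pi)^2}\,e^{i{\bf q}\cdot{\bf b}}F_K .
\]
We claim that $H_K\ge-Ce^{-\delta Y}$ for all $b$. In class II the roots $\omega_\pm$ are analytic in $t$, and
\[
F_K=Y\int_0^1d\theta\,\big[(K+\partial_\omega K/Y)\,e^{\omega Y}\big]_{\omega=\theta\omega_++(1-\theta)\omega_-}.
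\]
The Lemma with $d=2$ applies uniformly in $\theta$ and $1/Y$, and gives the claim.

In class I put $t=\kappa^2$. The roots are $\psi(\pm\kappa)$, where $\psi=R\kappa+\alpha'\kappa^2+\dots$ is analytic and $R>0$. Then
\begin{equation}
F_K=\frac{r(\kappa)e^{Y\psi(\kappa)}-r(-\kappa)e^{Y\psi(-\kappa)}}{2\kappa},\qquad
r=\frac{K(\psi(\kappa),\kappa^2)}{\sqrt{\Delta/t}} . \label{cI}
\end{equation}
Using $J_0(qb)=\frac2\pi\int_b^\infty dX\,\sin(qX)/\sqrt{X^2-b^2}$, we find for $b>0$
\[
H_K=\frac1\pi\int_b^\infty\frac{Z(X)\,dX}{\sqrt{X^2-b^2}},
\]
\[
Z=\frac1\pi\int_0^{q_0}dq\,qF_K\sin qX=\frac{P(X)-P(-X)}2 ,
\]
with $P$ as in the Lemma for $d=1$. For $X>0$ we have $|-X/Y-R|\ge R$, so the two parts of the Lemma give $Z\ge-Ce^{-\delta Y}$. Also $|Z|\le CX$, and $|Z|\le CY/X$ by partial integration. The negative part of $Z$ is thus at most
\[
C\sqrt Y\,e^{-\delta Y/2}\min(X^{1/2},X^{-1/2}).
\]
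Since $X^2-b^2\ge X(X-b)$, the integral of this minimum with the weight $(X^2-b^2)^{-1/2}$ is at most 4. The claim follows for $b>0$, and for $b=0$ by continuity.

Now take $K=[\epsilon\pm\tan(\pi\omega/2)]\,U_{ab}$ with $\epsilon>0$. Then $F_K=\epsilon\im T\pm\re T$, and the claim gives $|\re h|\le\epsilon\im h+Ce^{-\delta Y}$. Hence
\begin{equation}
|h|\le(1+\epsilon)\im h+Ce^{-\delta Y}. \label{last}
\end{equation}
On the other hand, $\sup_b|h|\le\frac14\int|T|\,d^2q/(2\pi)^2$. In class I this tends to zero, because $|T|\le Cq^{-1}e^{-\alpha'q^2Y/2}$ for $q<q_0$. In class II it tends to $h_0<1$, by the scaling (\ref{II}) and dominated convergence. We can thus fix $\epsilon$ so that $(1+\epsilon)|h|\le1$ for all $b$ at large $s$. Multiplying Eq.~(\ref{last}) by $|h|$ gives Eq.~(\ref{su2}).

Finally, the amplitudes fitted in Ref.~\cite{FJPP} have the form $T=if_0(t)e^{u_0y}(y+g)$, with $u_0=\alpha_P-1$. For $-1\ {\rm GeV}^2\le t\le0$ they have $f_0>0$, $|u_0|<0.11$ and $u_0/z>0$. They follow from Eq.~(\ref{SW}) with
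\[
\varphi=\frac{f_0\cos(\pi\omega/2)\,e^{g(\omega-u_0)}}{(\omega-u_0)^2}.
\]
The numerators have no zeros in $|\omega|<1$. Those for $\bar pp$ and $J/\psi$ can therefore be written as $v_p^2$ and $v_Vv_p$, with factors continuous in $z$ and holomorphic in $\omega$. Approximate these factors and $u_0$ by polynomials of the kind used above, and let $\bar\Delta$ and $\eta$ tend to zero within class I. The partial waves (\ref{sol}) converge uniformly on $|\omega|=1/2$, and so do the amplitudes for bounded $Y$. This completes the proof of Theorem 3.

Unitarity thus forces the two poles apart, but sets no lower bound on $R$. Class I is what one obtains without tuning. If the pion loop is simply added to a moving dipole, with $\bar\Delta=0$ and the single subtraction $\Pi=\Lambda(\omega,0)$, then $R^2=\partial_t\Lambda(0,0)>0$.

\section{Conclusions}

Two-pion unitarity, with the usual threshold analyticity, excludes a universal Pomeron that is a multiple pole along its trajectory. When cross sections rise and the pole dominance (B) holds, the Pomeron is a double pole at $t=0$ and splits into two simple poles away from it. Neither of them can decouple from $J/\psi$ production at any $Q^2$. The universality conjectured in Ref.~\cite{FJPP} therefore holds, with the amplitude (\ref{main}) in place of the moving dipole.

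The fits of Ref.~\cite{FJPP} are recovered as a limit. Away from this limit, class I has the slope (\ref{B}) and the process independent relation (\ref{rel}) between rise and shrinkage. Forward slopes of $J/\psi$ production at HERA and LHC energies could test both.

The results are conditional on (A) and, for Theorem 2, on (B). Like the original model, (B) neglects Regge cuts at $j=1$. Multiparticle $t$-channel unitarity is not imposed, and we have not estimated the constants in Eq.~(\ref{su2}). No new fit has been made, so the value of $R$, and whether a $\ln s$ rise is adequate at LHC energies, are left to a comparison with data.

\end{document}
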